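\documentclass{llncs}
\usepackage{amsmath}

\title{A Direct Approach to Push-out Amortization by Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Many enumeration algorithms spend a long time near the root of the recursion
and are nevertheless fast on average.
Uno's push-out theorem explains this by a local condition between an iteration
and its children.
If the condition holds throughout the recursion, the amortized time of an
iteration is of the order of the maximum time of a leaf.
The original proof distributes the computation time down the recursion tree,
and controls the distributed amounts by induction.
In this paper, we prove the theorem in full by adding up the local inequalities
once, with no charging rule, potential function or induction.
The constant given by the sum is best possible for all values of the parameters.
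\end{abstract}

\section{Introduction}

A general theorem on running times is useful in two ways.
Its statement saves us from analyzing each algorithm separately, and its proof
tells us what to try when an algorithm does not quite fit the statement.
For the second use, the proof should contain as little machinery as possible.
With this motivation, we revisit a basic theorem on the amortized analysis of
enumeration algorithms.

Amortized analysis has three standard forms~\cite{CLRS,Tarjan}.
We may charge expensive operations to cheap ones, we may keep the savings in a
potential function, or we may bound the total cost directly.
The last form, called aggregate analysis, is the most elementary.
It looks unsuitable for enumeration, since the recursion tree is irregular and
its size is usually unknown.

Uno~\cite{Uno14,Uno15} handled such trees by charging.
His {\em Push Out condition} asks that the children of an iteration together
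take more time than the iteration itself, by a constant factor and up to an
additive error.
His main theorem~\cite[Theorem~1]{Uno14} bounds the amortized time of an
iteration under this condition.
He applied it to elimination orderings, matchings, connected induced subgraphs
and spanning trees, and it was later used for Eulerian trails~\cite{KW} and
graphlets~\cite{Graphlets}.
In his proof, each iteration keeps a prescribed part of its own and its
inherited time, and divides the rest among its children in proportion to their
times.
An invariant on the inherited time is proved by induction from the root, and
the amounts kept are then added up.

Potential functions have also been used on recursion trees.
Fink~\cite{Fink} analyzes the enumeration of bipartite perfect matchings by
letting each recursive call return coins to its caller.
As we recall it, the Pyramid method of Brenner and Fink~\cite{BF} is a general
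framework of this kind that subsumes the push-out theorem; we have not been able
to consult its text.
A proof along these lines has to supply a potential, verify a local inequality
for it, and telescope that inequality over the tree.

In this paper, we show that aggregate analysis is enough.
When the Push Out condition is summed over the tree, the unknown total time
appears on both sides with different coefficients, and we solve for it.
The device itself is old, since it is how one sums a geometric series.
Moreover, the case without the additive error is the familiar leaf-dominated
case of a recurrence, as in the master theorem~\cite{CLRS} and the brick method
of Acar and Blelloch~\cite{AB}.
Our contribution is the observation that this one step proves the whole of
Uno's theorem.
We know of no earlier proof of the theorem in this form.

Section~\ref{sec:prlm} fixes the notation, and Section~\ref{sec:PO} contains the
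proof.
The proof does not depend on the later sections.
Section~\ref{sec:tight} shows that its constant is optimal,
Section~\ref{sec:match} works out one application, and Section~\ref{sec:cncl}
concludes.

\section{Preliminaries}\label{sec:prlm}

We use the terminology of~\cite{Uno14}.
Fix a terminating run of a recursive enumeration algorithm.
An {\em iteration} is one execution of the recursive procedure, without the work
done inside the calls that it makes.
The iterations called by $X$ are its {\em children}, and they form the set
$C(X)$.
The iterations are thus the nodes of a finite rooted tree, the
{\em recursion tree}.
We call $X$ a {\em leaf iteration} if $C(X)=\emptyset$, and an
{\em inner iteration} otherwise.

Each iteration $X$ has a given upper bound $T(X)\ge 0$ on its computation time.
As in~\cite{Uno14}, the time for writing the output is counted separately.
Let $T^*$ be the largest value of $T$ on a leaf iteration, and let
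$\overline{T}(X)=\sum_{Y\in C(X)}T(Y)$, which is $0$ for a leaf.
We write $N$ for the number of iterations, and
\[ W=\sum_X T(X) \]
for their total time.
The {\em amortized computation time of an iteration} is $W/N$.

\section{Push Out Amortization by Summation}\label{sec:PO}

Let $\alpha>1$ and $\beta\ge 0$ be constants.
Uno's condition on an iteration $X$ is the following.

\medskip
\noindent
{\bf\em Push Out Condition (PO condition):}
\[ \overline{T}(X)\ \ge\ \alpha T(X)-\beta(|C(X)|+1)T^*. \]

\noindent
The time of an iteration has coefficient $\alpha$ in its own condition, and
coefficient only $1$ in the condition of its parent.
This difference is all that we need.
Put $\gamma=\max\{\alpha,\beta\}$.

\begin{theorem}[Uno]\label{poa}
If PO condition holds at every inner iteration, then the amortized computation
time of an iteration is $O(T^*)$.
More precisely,
\[ \frac{W}{N}\ \le\ \frac{\beta+\gamma}{\alpha-1}\,T^*. \]
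\end{theorem}

\begin{proof}
Every iteration $X$ satisfies
\begin{equation}\label{local}
 \alpha T(X)\ \le\ \overline{T}(X)+\beta|C(X)|\,T^*+\gamma T^*,
\end{equation}
by PO condition if $X$ is inner, and by $T(X)\le T^*$ if $X$ is a leaf.
No iteration has two parents, so $\sum_X\overline{T}(X)\le W$ and
$\sum_X|C(X)|\le N$.
Summing (\ref{local}) over all $X$ therefore gives
\[ \alpha W\ \le\ W+(\beta+\gamma)NT^*. \]
Subtract $W$ and divide by $(\alpha-1)N$.
\qed
\end{proof}

Nothing is assumed about the shape of the tree.
An iteration may have one child or arbitrarily many, the leaves may lie at
different depths, and $T^*$ may depend on the input.

The sum also shows which parts of the other approaches can be omitted.
The charging proof introduces the time $S(X)$ inherited by $X$, and designs the
proportional rule so as to maintain $S(X)\le T(X)/(\alpha-1)$.
A potential proof can take $\Phi(X)=(T(X)+\beta T^*)/(\alpha-1)$ and telescope
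\[ T(X)+\Phi(X)\ \le\ \sum_{Y\in C(X)}\Phi(Y)
   +\frac{\beta+\gamma}{\alpha-1}\,T^*, \]
which is (\ref{local}) rearranged.
Both build the factor $1/(\alpha-1)$ into an auxiliary quantity at every
iteration.
If we sum first, this factor comes from the final division, and no such quantity
has to be found or checked.

The original proof has one feature beyond the statement of the theorem: time is
charged only to descendants.
This too follows from Theorem~\ref{poa}.

\begin{corollary}
Under the assumption of Theorem~\ref{poa}, the time of each iteration can be
divided among itself and its descendants so that no iteration is charged more
than $\frac{\beta+\gamma}{\alpha-1}T^*$ in total.
\end{corollary}

\begin{proof}
Give each iteration a budget of $\frac{\beta+\gamma}{\alpha-1}T^*$, and process
children before their parents.
When we reach $X$, the budgets in the subtree rooted at $X$ have paid exactly
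for the proper descendants of $X$.
By Theorem~\ref{poa} applied to this subtree, whose leaves take at most $T^*$
time, what remains of these budgets covers $T(X)$.
\qed
\end{proof}

\section{Tightness of the Bound}\label{sec:tight}

The constant in Theorem~\ref{poa} can also be extracted from Uno's charging
rule.
We show that no argument from PO condition alone gives a smaller one.

\begin{theorem}\label{tight}
For any $\alpha>1$ and $\beta\ge0$, there are rooted trees with positive times
$T(X)$ in which every inner iteration satisfies PO condition, and $W/(NT^*)$ is
arbitrarily close to $(\beta+\gamma)/(\alpha-1)$.
\end{theorem}

\begin{proof}
Take a path $X_h,\ldots,X_1$ with root $X_h$, and attach to $X_1$ a set of $k$
leaves of time $1$.
Then $N=h+k$ and $T^*=1$.
Define the other times by equality in PO condition:
\[ \alpha T(X_1)=k+\beta(k+1),\qquad
   \alpha T(X_{i+1})=T(X_i)+2\beta\quad(1\le i<h). \]
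Adding these equations, together with $\alpha T(X)=\alpha$ for each leaf $X$, we
obtain
\[ (\alpha-1)W=\beta(N-1)+\beta h+\alpha k-T(X_h). \]
Choose $k=1$ if $\beta\ge\alpha$, and $k=h^2$ otherwise, and let $h\to\infty$.
In both cases $(\beta h+\alpha k)/N$ tends to $\gamma$, while
\[ 0<T(X_h)\le\alpha^{1-h}T(X_1)+\frac{2\beta}{\alpha-1} \]
stays bounded.
Hence $(\alpha-1)W/N$ tends to $\beta+\gamma$.
\qed
\end{proof}

\section{Enumeration of Matchings}\label{sec:match}

The applications in~\cite{Uno14} use only the statement of Theorem~\ref{poa}, so
the new proof serves for each of them.
As an example, we treat Uno's algorithm for the matchings of a simple graph
$G=(V,E)$.
His analysis distinguishes whether the maximum degree is at least $|E|/4$, and
we note that a single inequality covers both cases.
Here $G\setminus v$ is the graph $G$ with the vertex $v$ and its edges deleted,
and the first call has $M=\emptyset$.

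\begin{tabbing}
{\bf Algorithm} Matchings ($G,M$)\\
1: {\bf if} $G$ has no edge {\bf then output} $M$; {\bf return}\\
2: let $v$ be a vertex of maximum degree\\
3: {\bf call} Matchings ($G\setminus v$, $M$)\\
4: {\bf for} each neighbor $u$ of $v$,
   {\bf call} Matchings ($G\setminus v\setminus u$, $M\cup\{uv\}$)
\end{tabbing}

\begin{theorem}[Uno]\label{match}
After $O(|V|+|E|)$ preprocessing time, the matchings of $G$ can be enumerated in
$O(1)$ amortized time each and $O(|V|+|E|)$ space, where each matching is output
by the changes from the previous one.
\end{theorem}

\begin{proof}
A matching either misses $v$ or contains exactly one edge $uv$, so the leaf
iterations correspond one-to-one to the matchings.
Every inner iteration has at least two children, so $N$ is less than twice the
number of matchings.

We keep one copy of the graph, with degree counters, doubly linked adjacency
lists and a doubly linked list of the current edges.
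An iteration $X$ with $m$ edges finds $v$ by scanning the edges.
It deletes the edges at $v$ once, deletes and restores the edges at each
neighbor in turn, and finally restores the edges at $v$.
The degrees sum to $2m$, so we may take $T(X)=c(m+1)$ for a constant $c$, and
then $T^*=c$.
Each deleted edge is stored by just one active iteration, so the space is
linear.
Reporting each insertion into $M$ and each deletion from $M$ takes $O(N)$ time
in total.

Let $X$ be inner, and let $d$ be the degree of $v$, so that $|C(X)|=d+1$.
The child in step~3 has $m-d$ edges, and the first child in step~4 has at least
$m-2d$ edges.
Thus
\[ \overline{T}(X)\ \ge\ 2c(m+1)-3cd\ \ge\ 2T(X)-3(|C(X)|+1)T^*. \]
Theorem~\ref{poa} with $\alpha=2$ and $\beta=3$ gives $W\le 6cN$.
\qed
\end{proof}

\section{Conclusion}\label{sec:cncl}

We proved the push-out theorem, with its optimal constant, by summing one
inequality over the recursion tree.
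The only property of the finite tree that we used is that no iteration has two
parents.
The proof needs only the sum of the inequalities (\ref{local}), so some
iterations may violate PO condition if others, anywhere in the tree, satisfy it
with enough slack.
It would be interesting to find enumeration problems for which this freedom
leads to simpler algorithms.

\begin{thebibliography}{9}

\bibitem{AB}
U.~A. Acar and G.~E. Blelloch.
{\em Algorithms: Parallel and Sequential}.
Course text, Carnegie Mellon University. Cited from memory.

\bibitem{BF}
S.~Brenner and J.~Fink.
Constant delay Gray code enumeration of ideals and antichains in posets.
Preprint. Authors, title and content cited from memory.

\bibitem{Graphlets}
A.~Conte, R.~Grossi, Y.~Kobayashi, K.~Kurita, D.~Rucci, T.~Uno and K.~Wasa.
Enumerating graphlets with amortized time complexity independent of graph size.
arXiv:2405.13613, 2024.

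\bibitem{CLRS}
T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest and C.~Stein.
{\em Introduction to Algorithms}, 3rd edition, Chapters 4 and 17.
MIT Press, 2009.

\bibitem{Fink}
J.~Fink.
Constant time enumeration of perfect bipartite matchings.
arXiv:2509.16135, 2025.

\bibitem{KW}
K.~Kurita and K.~Wasa.
Constant amortized time enumeration of Eulerian trails.
arXiv:2101.10473, 2021.

\bibitem{Tarjan}
R.~E. Tarjan.
Amortized computational complexity.
{\em SIAM Journal on Algebraic and Discrete Methods} 6, 306--318, 1985.

\bibitem{Uno14}
T.~Uno.
A new approach to efficient enumeration by push-out amortization.
arXiv:1407.3857, 2014.

\bibitem{Uno15}
T.~Uno.
Constant time enumeration by amortization.
In {\em WADS 2015}, LNCS 9214, 593--605. Springer, 2015.

\end{thebibliography}

\end{document}
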